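\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Infinitely many peakons]{Sorting and separation of infinitely many peakons of the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinitely many peakons of positive momenta, placed on the line in any order, assuming only that the initial wave vanishes at infinity. We find the limiting momentum and velocity of every peakon, and optimal bounds for its position. We show that the peakons need not separate, contrary to a theorem of Li, and in the sector treated by that theorem we give a necessary and sufficient condition for separation.
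\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\[
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad x\in\R,
\]
is an integrable shallow water model \cite{CH}. It has weak solutions made of peaked waves, or peakons,
\[
u(x,t)=\frac12\sum_{j\in I}p_j(t)e^{-|x-q_j(t)|},
\]
whose positions and momenta obey
\begin{equation}\label{ode}
\dot q_j=\frac12\sum_{k\in I}p_ke^{-|q_j-q_k|},\qquad
\dot p_j=\frac12p_j\sum_{k\in I}\sgn(q_j-q_k)p_ke^{-|q_j-q_k|}.
\end{equation}
For finite $I$, Beals, Sattinger and Szmigielski \cite{BSS} solved \eqref{ode} explicitly. When the momenta are positive, the velocities converge to the eigenvalues of a Lax matrix, with the faster peakons in front.

The case $I=\mathbb N$ was taken up by Li \cite{L}, for bounded positions and positive momenta with $\sum j^2p_j<\infty$. He considered the sectors $\mathcal S_+$, where $q_1>q_2>\cdots$, and $\mathcal S_-$, where $q_1<q_2<\cdots$, together with certain relabellings of them. In $\mathcal S_+$ the picture is that of the finite case \cite[Theorem 5.2]{L}. In $\mathcal S_-$, \cite[Theorem 4.3]{L} asserts that, as $t\to\infty$,
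\begin{equation}\label{li}
\begin{aligned}
&\text{(a) } p_j\to0, &&\text{(b) } |q_j-q_k|\to\infty\ \ (j\ne k),\\
&\text{(c) } q_j\to\infty, &&\text{(d) } q_j=o(t).
\end{aligned}
\end{equation}
Later, Eckhardt and Teschl \cite{ET} proved the conjecture of McKean \cite{M} that a solution whose momentum is a finite measure splits into a train of peakons. That result describes the profile $u$, and does not follow a peakon whose height tends to zero. The work closest to ours is that of Chang, Eckhardt and Kostenko \cite{CEK}, who use the moment problem to follow an increasing sequence of peakons beginning with a leftmost one. For discrete spectrum they obtain asymptotics of the positions and heights as $t\to\pm\infty$, under weaker hypotheses than those of \cite{L}, and they note that \eqref{li} claims somewhat more. They also prove separation for some non-decaying data.

Our goal is to treat all sectors at once, and to decide when (b) holds. Throughout, $I$ is countably infinite, and we assume only that
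\begin{equation}\label{hyp}
\text{the $q_j^0$ are distinct},\qquad p_j^0>0,\qquad \lim_{|x|\to\infty}u(x,0)=0.
\end{equation}
Thus the positions may be unbounded, or even dense, and the momenta need not be summable. We write $j\prec k$ if $q_j^0<q_k^0$. The \emph{rank} of a peakon is its place counted from the right,
\[
r(j)=\#\{k: k\succeq j\}\in\mathbb N\cup\{\infty\}.
\]
Two peakons are \emph{neighbours} if no peakon lies between them, and belong to the same \emph{block} if only finitely many do. They \emph{separate} if $|q_j-q_k|\to\infty$ as $t\to\infty$. In $\mathcal S_-$ there is one block, and all ranks are infinite.

In Section 2 we construct the flow, study its Lax operator, and derive a variational formula for the positions. In Section 3 we prove that $p_j\to2\lambda_{r(j)}$ and $\dot q_j\to\lambda_{r(j)}$, where $\lambda_1>\lambda_2>\cdots$ are the eigenvalues of the Lax operator and $\lambda_\infty=0$. Hence (a), (c) and (d) hold for every peakon of infinite rank in every sector. We also strengthen (c) to $q_j/\log t\to\infty$, which holds for all $j$ exactly when the configuration does not begin with a finite block.

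In Section 4 we show that \emph{assertion} (b) \emph{is false}. Neighbours of infinite rank can separate only if $\lambda_{i+1}/\lambda_i\to1$, which excludes all data in $\mathcal S_-$ with exponentially decaying momenta. We then prove that, within a block, either all pairs separate or no pair of neighbours does. Section 5 concerns $\mathcal S_-$. There we give a necessary and sufficient condition for (b) in terms of the spectral data, and a weaker form of (b) which is always true. For power-law data we verify the condition and find the exact growth of $q_j$. Finally, in Section 6 we show that for generic momenta any two peakons of infinite rank come arbitrarily close at arbitrarily late times, and that the bounds $\log t\ll q_j\ll t$ are both optimal.

\section{The Toda flow in an arbitrary sector}

It is convenient to use the heights $h_j=p_j/2$ and the sums
\[
A_j=\sum_{k\prec j}h_ke^{q_k-q_j},\qquad B_j=\sum_{k\succ j}h_ke^{q_j-q_k}.
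\]
As long as the order is preserved, \eqref{ode} reads
\begin{equation}\label{AB}
\dot q_j=h_j+A_j+B_j,\qquad \dot h_j=h_j(A_j-B_j).
\end{equation}
Put $S_j=\{k:k\preceq j\}$ and $T_j=\{k:k\succ j\}$, and let $e_j$ be the standard basis of $\ell^2=\ell^2(I)$. With $a_j=\sqrt{h_j}\,e^{q_j/2}$ and $b_j=\sqrt{h_j}\,e^{-q_j/2}$, the Lax operator of \cite{CF,RB,L} is the symmetric matrix
\[
L_{jk}=\sqrt{h_jh_k}\,e^{-|q_j-q_k|/2},\qquad L_{jk}=a_jb_k\quad\text{for }j\preceq k.
\]
Everything in this section applies also to finite configurations.

\begin{proposition}\label{spec}
Assume \eqref{hyp}.

(a) $L$ is compact, positive and injective, its eigenvalues $\lambda_1>\lambda_2>\cdots$ are simple, and $\sup u\le\lambda_1$.

(b) $\ell^2(T_j)\cap\Ran L^{1/2}$ is dense in $\ell^2(T_j)$.

(c) If $(Ly)_k=0$ for all $k\succeq l$, then $y_k=0$ for all $k\succ l$.

(d) A nonzero linear combination of $n$ eigenvectors cannot vanish on a final segment of $I$ having at least $n$ elements.
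\end{proposition}

\begin{proof}
Give $H^1(\R)$ the norm $\|g\|^2=\int (g'^2+g^2/4)$, whose reproducing kernel is $e^{-|x-x'|/2}$. Let $m=\sum h_j\delta_{q_j}$, and define $V:H^1\to\ell^2$ by $(Vg)_j=\sqrt{h_j}\,g(q_j)$. Then $L=VV^*$ and $\|V\|^2\le C\sup_xm([x,x+1])$. Since $m([x,x+1])\le e\,u(x)$, this bound tends to zero as larger and larger finite sets of peakons are removed. So $V$ is compact. Also $u(x)=\|Ve^{-|x-\cdot|/2}\|^2\le\|L\|$.

For an open set $O\subset \R$, the space $C_c^\infty(O)$ is dense in $L^2(O,m)$. Taking $O=\R$ shows that $V^*$, and hence $L$, is injective. Taking $O=(q_j,\infty)$ gives (b), because $\Ran V=\Ran L^{1/2}$.

If $L\phi=\lambda\phi$, then $g=V^*\phi$ solves
\begin{equation}\label{SL}
-g''+g/4=\lambda^{-1}g\,m .
\end{equation}
By Gronwall's inequality, a solution is determined by its value and a one-sided derivative at one point. The Wronskian of two $H^1$ solutions is constant and integrable, hence zero. This proves simplicity.

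In (c), the function $g=V^*y$ vanishes at $q_k$ for $k\succeq l$. So $g_1=g1_{[q_l,\infty)}$ lies in $H^1$, and $\|g_1\|^2=\ip{g}{g_1}=\ip{y}{Vg_1}=0$. Thus $y$ is orthogonal to $VC_c^\infty(q_l,\infty)$, which gives (c).

For (d), choose $l_1\prec\dots\prec l_n$ in the segment on which the combination $\phi$ vanishes. By (c), the vectors $\phi,L^{-1}\phi,\dots,L^{1-n}\phi$ all vanish for $k\succeq l_n$. As the eigenvalues are distinct, so does each eigenvector occurring in $\phi$. By the proof of (c), the corresponding solution of \eqref{SL} vanishes on a half-line, and therefore everywhere. This is a contradiction.
\end{proof}

By a solution of \eqref{ode} we mean one for which $(q-q^0,\log(p/p^0))$ is a $C^1$ curve in $\ell^\infty\oplus\ell^\infty$. From now on $L=L(0)$, and $\phi_1,\phi_2,\dots$ are its orthonormal eigenvectors. The next proposition adapts the factorization method for the Toda flow \cite{DLT,L} to an arbitrary order.

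\begin{proposition}\label{flow}
Under \eqref{hyp} there is a unique global solution, and it preserves the order of the peakons. There are orthogonal operators $U(t)$ such that $L(t)=U(t)^TLU(t)$ and, for every initial segment $S$ of $I$,
\begin{equation}\label{flag}
U(t)\ell^2(S)=e^{-tL/2}\ell^2(S),\qquad U(t)\ell^2(I\setminus S)=e^{tL/2}\ell^2(I\setminus S).
\end{equation}
\end{proposition}

\begin{proof}
Freeze the signs in \eqref{ode} at their initial values. In the variables above, the vector field is then Lipschitz on bounded sets, because $u(\cdot,0)$ is bounded. For any solution, $\dot q_j=u(q_j,t)$ with $|u_x|\le u$, so the order is preserved. This gives local existence and uniqueness.

Let $\Omega_{jk}=\frac12\sgn(q_k-q_j)L_{jk}(t)$. On compact time intervals the entries of $L(t)$, $\Omega(t)$ and their derivatives are bounded by a constant times those of $L$. So these operators are bounded and differentiable in norm. For $j\preceq k$, \eqref{AB} gives
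\[
\dot L_{jk}=L_{jk}\left(A_j+\tfrac12h_j-B_k-\tfrac12h_k\right)=[L(t),\Omega]_{jk}.
\]
Hence $L(t)=U^TLU$, where $\dot U=U\Omega$ and $U(0)=1$. In particular $|\dot q_j|$ and $|\dot h_j/h_j|$ are at most $\lambda_1$, and the solution is global.

The operator $G=e^{tL/2}U$ satisfies $\dot G=GN$, where $N=\frac12L(t)+\Omega$. Since $N_{lk}=0$ for $l\succ k$, both $G$ and $G^{-1}$ preserve $\ell^2(S)$. This is the first identity in \eqref{flag}. The second follows by taking orthogonal complements.
\end{proof}

With $f_j(t)=U(t)e_j$, we have
\begin{equation}\label{frame}
h_j=\ip{f_j}{Lf_j},\qquad \dot q_j=\|Lf_j\|^2/\ip{f_j}{Lf_j}.
\end{equation}
For $y\in\ell^2(S_j)$, write $\ip ay=\sum_{k\preceq j}a_ky_k$. Then $(L(t)y)_k=b_k\ip ay$ for $k\succeq j$. The Cauchy--Schwarz inequality for the form $L(t)$ gives
\begin{equation}\label{CS}
\ip{a(t)}y^2\le e^{q_j(t)}\ip y{L(t)y},\qquad y\in\ell^2(S_j),
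\end{equation}
with equality for $y=e_j$. This leads to a variational counterpart of the determinant formulas for trajectories in \cite{BSS,M}.

\begin{proposition}\label{var}
For every $j$ and $t$,
\begin{equation}\label{varf}
e^{-q_j(t)}=\min\{\ip y{Le^{-tL}y}:\ y\in\ell^2(S_j),\ \ip{a(0)}y=1\}.
\end{equation}
\end{proposition}

\begin{proof}
The map $y\mapsto y(t)=G(t)^{-1}y$ is a bijection of $\ell^2(S_j)$, and $\ip y{Le^{-tL}y}=\ip{y(t)}{L(t)y(t)}$. Now $\dot y=-Ny$, while $\dot a_k=a_k(A_k+h_k/2)=\sum_la_lN_{lk}$. So $\ip{a(t)}{y(t)}$ is constant, and \eqref{CS} gives the result.
\end{proof}

Suppose next that there is a leftmost peakon, labelled $1$, and that $1\prec2\prec\dots\prec n$ are successive neighbours. For $j<n$ put $\Delta_j=q_{j+1}-q_j$ and
\[
c_0=0,\qquad c_{2j-1}=\frac1{h_j(1-e^{-\Delta_j})},\qquad c_{2j}=\frac1{h_{j+1}(e^{\Delta_j}-1)}.
\]
The first formula below is that of \cite[Proposition 4.1]{L}. The second is the Christoffel function form of the formulas of Stieltjes used in \cite{BSS,CEK}.

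\begin{lemma}\label{jac}
For $j<n$ we have $e_j\in\Ran L(t)$ and
\begin{equation}\label{tri}
L(t)^{-1}e_j=-\sqrt{c_{2j-3}c_{2j-2}}\,e_{j-1}+(c_{2j-2}+c_{2j-1})e_j-\sqrt{c_{2j-1}c_{2j}}\,e_{j+1},
\end{equation}
the first term being absent for $j=1$. With $w_i=\lambda_i\phi_i(1)^2/h_1(0)$, we have $\sum w_i=1$ and
\begin{equation}\label{chr}
e^{q_1^0-q_n(t)}=\min\Big\{\sum_iw_ie^{-t\lambda_i}P(1/\lambda_i)^2:\ \deg P<n,\ P(0)=1\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Set $q_0=-\infty$. Let $g\in H^1$ equal $1$ at $q_j$, vanish outside $(q_{j-1},q_{j+1})$, and solve $g''=g/4$ on the two intervals in between. Then $Vg=\sqrt{h_j}\,e_j$ and $g=V^*y$, where $-\sqrt{h_k}\,y_k$ is the jump of $g'$ at $q_k$. Computing the jumps gives \eqref{tri}.

Consequently $\ell^2(S_n)$ consists of the vectors $P(L^{-1})e_1$ with $\deg P<n$. On this space $\ip{a(0)}y=(Ly)_n/b_n(0)$, which vanishes for $y=L^{-i}e_1$ with $1\le i<n$. Thus $\ip{a(0)}{P(L^{-1})e_1}=a_1(0)P(0)$, and \eqref{varf} becomes \eqref{chr}.
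\end{proof}

\section{Long time behaviour of the momenta and positions}

We begin with a sorting estimate in the spirit of \cite{Mo,DLT}. Let $\Pi_i$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_i$.

\begin{lemma}\label{sort}
If $i<r(j)$, there is a constant $C$ such that, for $t\ge0$ and $f\in U(t)\ell^2(S_j)$,
\[
|\ip{L^{1/2}f}{\phi_i}|\le Ce^{-(\lambda_i-\lambda_{i+1})t/2}\|L^{1/2}f\|.
\]
If $r(j)=\infty$, then $\dot q_j\to0$, and the norm $\nu_j(t)$ of the compression of $L(t)$ to $\ell^2(S_j)$ tends to zero.
\end{lemma}

\begin{proof}
The set $T_j$ has at least $i$ elements. By Proposition \ref{spec}(d), $\Pi_i$ maps $\ell^2(T_j)$ onto $\Ran\Pi_i$. By part (b) of that proposition, we can therefore find $w$ with $L^{1/2}w\in\ell^2(T_j)$ and $\Pi_iw=\phi_i$. According to \eqref{flag},
\[
0=\ip{L^{1/2}f}{e^{tL/2}w}=e^{t\lambda_i/2}\ip{L^{1/2}f}{\phi_i}+\ip{L^{1/2}f}{e^{tL/2}(1-\Pi_i)w},
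\]
and the estimate follows. If $r(j)=\infty$, then for every $n$ and all nonzero $f$ as above,
\[
\frac{\ip f{Lf}}{\|f\|^2}\le\frac{\|Lf\|^2}{\ip f{Lf}}\le\lambda_{n+1}+\sum_{i\le n}\lambda_i\frac{\ip{L^{1/2}f}{\phi_i}^2}{\|L^{1/2}f\|^2}=\lambda_{n+1}+o(1),
\]
uniformly in $f$. Now use \eqref{frame} and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{hyp}, put $\lambda_\infty=0$, and let $t\to\infty$.

(a) For every $j$, $\ p_j\to2\lambda_{r(j)}$ and $\dot q_j\to\lambda_{r(j)}$.

(b) If $r(j)<\infty$, then $q_j=\lambda_{r(j)}t+\mathrm{const}+O(e^{-\delta t})$ for some $\delta>0$.

(c) If $r(j)=\infty$, then $q_j=o(t)$ and $q_j-\log t\to\infty$.

(d) We have $q_j/\log t\to\infty$ for all $j$, unless there is a leftmost peakon and its block is finite. If that block has $n$ elements, the leftmost peakon satisfies $\liminf q_1/\log t\le2n+1$.
\end{theorem}

\begin{proof}
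If $r(j)=\infty$, then $0<h_j\le\dot q_j\to0$ by Lemma \ref{sort}. This gives (a) in this case, and also $q_j=o(t)$.

Let $r=r(j)<\infty$. On the $r$-dimensional space $\ell^2(\{k\succeq j\})$ the projection $\Pi_r$ is injective, by Proposition \ref{spec}(d). By \eqref{flag}, $f_j(t)$ lies in the image of this space under $e^{tL/2}$. Hence $(1-\Pi_r)f_j=O(e^{-(\lambda_r-\lambda_{r+1})t/2})$. By Lemma \ref{sort}, $\Pi_{r-1}f_j$ is exponentially small as well. So $f_j=\pm\phi_r+O(e^{-\delta t})$, and \eqref{frame} gives (a) and (b).

For the lower bounds, note that by \eqref{varf} and dominated convergence,
\begin{equation}\label{test}
e^{-q_j(t)}=o(t^{-2n-1})\quad\text{if some } y\in\ell^2(S_j)\cap\Ran L^n\text{ has }\ip{a(0)}y\ne0.
\end{equation}
Taking $n=0$ and $y=e_j$ completes the proof of (c).

Suppose that there is no leftmost peakon, so that each $S_j$ is infinite. Let $K$ be the compression of $L$ to $\ell^2(S_j)$. It is the Lax operator of the configuration $S_j$. Let $a$ be the restriction of $a(0)$ to $S_j$, which is a multiple of $Ke_j$. By Proposition \ref{spec}(d), no eigenvector of $K$ vanishes at $j$, so none is orthogonal to $a$. Thus $a,Ka,K^2a,\dots$ are linearly independent. Given $n$, choose $z\in\ell^2(S_j)$ with $\ip a{K^iz}=0$ for $i<n$ and $\ip a{K^nz}=1$. Since $Ly=Ky$ whenever $y\in\ell^2(S_j)$ is orthogonal to $a$, we have $K^nz=L^nz$. So \eqref{test} applies for every $n$.

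If there is a leftmost peakon and its block is infinite, then $e_1\in\Ran L^n$ for all $n$, by \eqref{tri}. Hence $q_1/\log t\to\infty$, and $q_j\ge q_1$ for all $j$.

Finally, suppose that this block is $\{1,\dots,n\}$. Then $T_n$ has no least element. If $Ly=e_n$, Proposition \ref{spec}(c) shows that $y\in\ell^2(S_n)$. Then $(Ly)_k=b_k\ip ay$ for all $k\succeq n$, which is incompatible with $Ly=e_n$. So $e_n\notin\Ran L$, and by \eqref{tri}, $e_1\notin\Ran L^n$. Formula \eqref{chr} for the first peakon now yields
\[
\int_0^\infty t^{2n}e^{-q_1(t)}\,dt=C\sum_i\lambda_i^{-2n}\phi_i(1)^2=\infty,
\]
and therefore $\liminf q_1/\log t\le2n+1$.
\end{proof}

\begin{remark}
The decay in \eqref{hyp} cannot be replaced by boundedness, since a periodic train of equal peakons moves rigidly. The link between the number of leftmost peakons and the finiteness of moments of the spectral measure, used in the last two steps, is studied in detail in \cite{CEK}.
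\end{remark}

\section{Separation of the peakons}

By Theorem \ref{main}, two peakons separate at a linear rate if one of them has finite rank. For the other pairs there is a spectral obstruction.

\begin{theorem}\label{obst}
Let $j\prec k$ be neighbours of infinite rank, and let $\theta=\liminf_{i\to\infty}\lambda_{i+1}/\lambda_i$. If $\theta<1$, then
\[
\liminf_{t\to\infty}\,(q_k-q_j)\le2\log\frac{1+\theta}{1-\theta}.
\]
\end{theorem}

\begin{proof}
Let $D(t)$ be the block diagonal part of $L(t)$ for the splitting $\ell^2(S_j)\oplus\ell^2(T_j)$. If $y=y'+y''$ accordingly, then $\ip y{(L(t)-D)y}=2\ip a{y'}\ip b{y''}$. By \eqref{CS} and its mirror image,
\[
(1-\kappa)D\le L(t)\le(1+\kappa)D,\qquad \kappa=e^{-(q_k-q_j)/2}.
\]
The number $\nu_j(t)$ of Lemma \ref{sort} is an eigenvalue of $D$. By the min-max principle, some eigenvalue of $L$ lies within $\kappa\nu_j$ of $\nu_j$. But $\nu_j$ is positive and continuous, and tends to zero. So for all large $i$ it equals $(\lambda_i+\lambda_{i+1})/2$ at some time $t_i$, and $t_i\to\infty$. At that time $\kappa\ge(\lambda_i-\lambda_{i+1})/(\lambda_i+\lambda_{i+1})$.
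\end{proof}

\begin{corollary}\label{counter}
For data in $\mathcal S_-$ with $p_j^0=O(\sigma^j)$, where $0<\sigma<1$, every $j$ satisfies
\[
\liminf_{t\to\infty}\,(q_{j+1}-q_j)\le2\log\frac{1+\sigma}{1-\sigma}.
\]
For example, if $q_j^0=-1/j$ and $p_j^0=1/j!$, then all these lower limits are zero.
\end{corollary}

\begin{proof}
By the min-max principle, $\lambda_i\le\sum_{j\ge i}h_j(0)=O(\sigma^i)$. So $\theta\le\sigma$.
\end{proof}

\begin{remark}
The proof of \eqref{li}(b) in \cite{L} passes to the limit term by term in the series (4.16), (4.28) and (4.41) there. The eigenvector expansions involved do not converge uniformly in $t$. For instance, in the notation of \cite{L}, every term of $\sum_k\lambda_k\phi_k(1,t)^2/p_1(t)$ tends to zero, while the sum is always $1/2$.
\end{remark}

We now show that separation spreads through a block. For neighbours $j\prec k$, put
\[
\Delta=q_k-q_j,\qquad X=h_j+A_j,\qquad Y=h_k+B_k.
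\]
Then $B_j=Ye^{-\Delta}$ and $A_k=Xe^{-\Delta}$. From \eqref{AB}, the derivative of $h_le^{q_l}$ is $h_le^{q_l}(h_l+2A_l)$, and that of $h_le^{-q_l}$ is $-h_le^{-q_l}(h_l+2B_l)$. Summing over $l$, we obtain
\begin{equation}\label{two}
\dot\Delta=(Y-X)(1-e^{-\Delta}),\qquad \dot X=R_--XYe^{-\Delta},\qquad \dot Y=-R_++XYe^{-\Delta},
\end{equation}
where
\begin{align*}
R_-&=\sum_{l,l'\prec j}h_lh_{l'}e^{q_l+q_{l'}-2q_j}\big(e^{q_j-\max(q_l,q_{l'})}-1\big)\ge0,\\
R_+&=\sum_{l,l'\succ k}h_lh_{l'}e^{2q_k-q_l-q_{l'}}\big(e^{\min(q_l,q_{l'})-q_k}-1\big)\ge0.
\end{align*}
This is the two-peakon system, with forcing terms of a definite sign.

\begin{lemma}\label{equal}
If $j\prec k$ are neighbours of infinite rank and $\Delta\to\infty$, then $X\sim Y\sim\dot q_j\sim\dot q_k$.
\end{lemma}

\begin{proof}
Consider the ratio of the two-peakon integrals
\[
E=\frac{4XY(1-e^{-\Delta})}{(X+Y)^2}<1.
\]
By \eqref{two},
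\[
\frac{d}{dt}\log E=\frac{Y-X}{X+Y}\Big(\frac{R_-}X+\frac{R_+}Y\Big).
\]
If $X=Y$ at arbitrarily late times, then $E=1-e^{-\Delta}$ at those times and $E$ is monotone in between. So $E\to1$.

Otherwise $Y>X$ eventually, because $\Delta\to\infty$, and then $E$ is nondecreasing. If its limit were less than $1$, we would have $Y-X\ge cY$ eventually, with $c>0$. This would give $\int^\infty Ye^{-\Delta}dt\le C\int^\infty e^{-\Delta}\dot\Delta\,dt<\infty$. Since $\dot X/X\ge-Ye^{-\Delta}$, the function $X$ would stay away from zero, contradicting $X\le\dot q_j\to0$.

Thus $E\to1$ in both cases, and $X\sim Y$. Finally, $\dot q_j=X+Ye^{-\Delta}$ and $\dot q_k=Y+Xe^{-\Delta}$.
\end{proof}

\begin{theorem}\label{allornone}
Suppose that, in a block of peakons of infinite rank, one pair of neighbours separates. Then all pairs $j\neq k$ in the block separate, and $\dot q_j\sim\dot q_k$.
\end{theorem}

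\begin{proof}
Let $j\prec k$ be separating neighbours. By induction and Lemma \ref{equal}, it suffices to show that the adjacent gaps, when they exist, tend to infinity.

We use the time $s$ defined by $ds=X\,dt$. It tends to infinity, because $X\sim\dot q_j$ and $q_j\to\infty$. By \eqref{two},
\[
\frac d{ds}\log\frac XY=\frac{R_-}{X^2}+\frac{R_+}{XY}+o(1).
\]
Since $X/Y\to1$, it follows that
\begin{equation}\label{small}
\int_s^{s+1}\frac{R_\pm}{X^2}\,ds\to0,\qquad\text{and hence}\qquad \log X=o(s).
\end{equation}

We need an elementary fact. Suppose that $0<z<1$ and $dz/ds=\pm z(1-z)+\epsilon(s)$, where $\int_s^{s+1}|\epsilon|\to0$. Then $z\to0$ or $z\to1$. Indeed, replacing $z$ by $1-z$ if necessary, we may take the plus sign. By Gronwall's inequality, $z$ follows the logistic flow on unit intervals, with an error tending to zero. So for each small $\eta>0$ there is $c>0$ such that, for large $s$, the inequality $z(s)\ge\eta$ implies $z(s+1)\ge\min(z(s)+c,1-\eta)$. Hence $z\to1$ unless $z\to0$.

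Suppose that $k$ has a right neighbour $l$. Let $\Delta',X',Y'$ belong to the pair $k,l$, and put $z=e^{-\Delta'}$ and $\xi=B_k/X$. Then $\xi$ is bounded, and
\[
zY'=\xi X,\qquad X'=Y-B_k+A_k=(1-\xi+o(1))X.
\]
So \eqref{two} gives $dz/ds=z(1-z)-\xi(1-z^2)+o(1)$. Moreover $R_+\ge B_k^2(e^{\Delta'}-1)\ge X^2\xi^2(1-z)$. By \eqref{small} and the Cauchy--Schwarz inequality, $\int_s^{s+1}\xi(1-z^2)\to0$. Therefore $z\to0$ or $z\to1$. If $z\to1$, then
\begin{gather*}
\frac d{ds}\log(e^{\Delta'}-1)=\frac{Y'-X'}X=2\xi-1+o(1),\qquad \frac d{ds}\log h_k=-\xi+o(1),\\
\frac d{ds}\log h_l\ge\frac{zX'-Y'}X=1-2\xi+o(1).
\end{gather*}
As $\Delta'$ is bounded, the first relation shows that $\xi\le2/3$ along a sequence $s_n\to\infty$. Along this sequence $h_k=Y-B_k\ge X/4$ eventually. So the second relation and \eqref{small} give $\int^{s_n}\xi=o(s_n)$. The third then gives $h_l(s_n)\to\infty$, which is impossible. Hence $\Delta'\to\infty$.

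Suppose that $j$ has a left neighbour. Let $\Delta'',X'',Y''$ belong to that pair, and now put $z=e^{-\Delta''}$ and $\xi=A_j/X$. Then $zX''=\xi X$, $Y''=(1-\xi+o(1))X$ and $R_-\ge X^2\xi^2(1-z)$. Thus $dz/ds=-z(1-z)+\xi(1-z^2)+o(1)$, and again $z\to0$ or $z\to1$. If $z\to1$, then
\[
\frac d{ds}\log h_j=\xi+o(1),\qquad \frac d{ds}\log(e^{\Delta''}-1)=1-2\xi+o(1).
\]
As $h_j$ is bounded, $\int^s\xi=o(s)$. Then $\Delta''\to\infty$, contradicting $z\to1$.
\end{proof}

\section{Long time behaviour in the sector $\mathcal S_-$}

In this section we assume \eqref{hyp}, and that the configuration begins with an infinite block $1\prec2\prec\cdots$. This includes all data in $\mathcal S_-$. By \eqref{tri}, $e_j\in\Ran L^n$ for all $j$ in this block and all $n$. So we may define
\[
F(t)=\sum_{i=1}^\infty\lambda_i^{-1}\phi_i(1)^2e^{-\lambda_it}.
\]

\begin{theorem}\label{crit}
The following are equivalent, where $j$ and $k$ range over the block:

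(i) $|q_j-q_k|\to\infty$ for all $j\ne k$;

(ii) $q_{j+1}-q_j\to\infty$ for at least one $j$;

(iii) $F(t)F''(t)/F'(t)^2\to1$ as $t\to\infty$.

\noindent When they hold, $\frac12p_j\sim\dot q_j\sim-F'/F$ and $q_j\sim-\log F$ for every $j$.
\end{theorem}

\begin{proof}
By \eqref{flag}, $f_1(t)$ is a multiple of $e^{-tL/2}e_1$. So \eqref{frame} and \eqref{tri} give $h_1=-F''/F'$ and $c_1=-F/F'$. Therefore
\[
\frac{FF''}{F'^2}=h_1c_1=\frac1{1-e^{-\Delta_1}},
\]
and (iii) says that $\Delta_1\to\infty$. The equivalence now follows from Theorem \ref{allornone}, which also gives $\dot q_j\sim\dot q_1$. Since $A_j\le e^{-\Delta_{j-1}}\dot q_{j-1}$ (with $A_1=0$) and $B_j\le e^{-\Delta_j}\dot q_{j+1}$, we obtain $h_j\sim\dot q_j\sim h_1\sim-F'/F$. It remains to integrate.
\end{proof}

Even when (iii) fails, each peakon is far from all the others along most of its path.

\begin{theorem}\label{stat}
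Let $j$ belong to the block, and let $d_j(t)=\min_{k\ne j}|q_j-q_k|$. Then
\[
\int_0^te^{-d_j}\,dq_j=o(q_j(t)).
\]
In particular, $\limsup_{t\to\infty} d_j(t)=\infty$.
\end{theorem}

\begin{proof}
Let $i\le j$. By \eqref{flag}, $f_i(t)=e^{-tL/2}y/\|e^{-tL/2}y\|$ for a unit vector $y\in\ell^2(S_i)$ depending on $t$. For $0\le\tau\le t$, the vector $e^{-\tau L/2}y$ lies in the span of $f_1(\tau),\dots,f_i(\tau)$. Hence
\[
-\frac d{d\tau}\log\|e^{-\tau L/2}y\|^2\le\sum_{l\le i}h_l(\tau)\le\sum_{l\le j}\dot q_l(\tau).
\]
By \eqref{tri} and Jensen's inequality, for every $n$,
\[
c_{2i-1}(t)^n\le\ip{f_i}{L^{-n}f_i}\le C_n\|e^{-tL/2}y\|^{-2}\le C_n'e^{jq_j(t)}.
\]
Since $n$ is arbitrary and $q_j\to\infty$, we get $\log^+c_{2i-1}=o(q_j)$.

Next, \eqref{AB} and \eqref{two} give $\frac d{dt}\log c_{2i-1}=A_{i+1}-A_i$. As $A_1=0$, it follows that $\int_0^tA_i=o(q_j)$ for $i\le j+1$. For $i\le j$ we have $1/h_i\le c_{2i-1}$, so
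\[
\int_0^tB_i=\int_0^tA_i+\log\frac{h_i(0)}{h_i(t)}=o(q_j).
\]
Finally, $h_je^{-\Delta_j}\le A_{j+1}$ and $h_je^{-\Delta_{j-1}}\le B_{j-1}$. Thus $e^{-d_j}\dot q_j\le A_j+B_j+A_{j+1}+B_{j-1}$, where $B_0=0$.
\end{proof}

We next verify (iii) for power-law data. For $\gamma>0$ put
\[
J_\gamma=\int_0^1(1-x^\gamma)^{-1/2}dx=\frac{\sqrt\pi\,\Gamma(1/\gamma)}{\gamma\,\Gamma(1/\gamma+1/2)}.
\]
We use Freud's conjecture, proved by Lubinsky, Mhaskar and Saff \cite{LMS}: the recurrence coefficients $\rho_l$ of the orthonormal polynomials for the weight $\exp(-|x|^{2/\gamma})$ on $\R$ satisfy $\rho_l^2\sim\frac14(\gamma J_\gamma l)^\gamma$.

\begin{theorem}\label{power}
Suppose that $p_j^0\sim C_1j^{-\alpha}$ and $q_{j+1}^0-q_j^0\sim C_2j^{-\beta}$ as $j\to\infty$, with $C_1,C_2,\alpha,\beta>0$. Put $\gamma=\alpha+\beta$. Then all pairs in the block separate, and for every $j$ in it,
\[
q_j\sim\Lambda t^{1/(1+\gamma)},\qquad p_j\sim\frac{2\Lambda}{1+\gamma}\,t^{-\gamma/(1+\gamma)},
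\]
where $\Lambda=(1+\gamma)\big(C_1C_2(2J_\gamma)^\gamma/8\big)^{1/(1+\gamma)}$.
\end{theorem}

For $\alpha>3$ and $\beta>1$, such data lie in $\mathcal S_-$ when $I=\mathbb N$.

\begin{proof}
At $t=0$ we have $c_l\sim c_l^*:=K\rho_l^2$, where $K=8(C_1C_2)^{-1}(2\gamma J_\gamma)^{-\gamma}$. Up to the signs of its off-diagonal entries, \eqref{tri} is the restriction to even sites of the square of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{c_l}$. So $m_n=\ip{e_1}{L^{-n}e_1}$ is a sum over the Dyck paths of length $2n$, in which each up-step to level $l$ contributes a factor $c_l$. The same sum with $c_l^*$ in place of $c_l$ is $K^n$ times the $2n$-th moment of the normalized weight, namely
\[
m_n^*=K^n\,\Gamma(\gamma n+\gamma/2)/\Gamma(\gamma/2).
\]
The highest path shows that both sums are at least $c^nn^{\gamma n}$ for some $c>0$. For fixed $l_0$ and $\epsilon>0$, the paths with more than $\epsilon n$ up-steps to levels $l\le l_0$ contribute at most $C^nn^{\gamma(1-\epsilon)n}$, which is negligible. On the remaining paths, the $n$-th root of the ratio of the two weights is as close to $1$ as we please, if we take first $l_0$ large and then $\epsilon$ small. Hence
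\[
m_n^{1/n}\sim (m_n^*)^{1/n}\sim K(\gamma n/e)^\gamma.
\]

The next step is a standard Tauberian argument of exponential type (cf.\ \cite{K}). Let $\Phi=-F'$, which decreases from $1$ to $0$. Let $Z$ be a random variable with $\mathbb P(Z>z)=\Phi(z^{1+\gamma})$. Then $\mathbb E Z^{(1+\gamma)n}=n!\,m_n$. By monotonicity of $L^r$ norms,
\[
(\mathbb EZ^r)^{1/r}\sim r/(e\Lambda)\qquad\text{as }r\to\infty.
\]
Markov's inequality with $r=\Lambda z$ gives $\mathbb P(Z>z)\le e^{-(\Lambda+o(1))z}$. By this bound, for each $\eta\in(0,1)$ the range $|\Lambda z/r-1|>\eta$ contributes an exponentially small fraction of $\mathbb EZ^r=\int rz^{r-1}\mathbb P(Z>z)\,dz$. Thus
\[
\mathbb P\big(Z>(1-\eta)r/\Lambda\big)\ge(1+\eta)^{-r}e^{-r-o(r)}.
\]
Letting $\eta\to0$, we conclude that $-\log\Phi\sim\Lambda t^{1/(1+\gamma)}$. The same then holds for $F=\int_t^\infty\Phi$.

Both $\log F$ and $\log\Phi$ are convex, so these asymptotic relations may be differentiated. This gives
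\[
-F'/F\sim-F''/F'\sim\Lambda(1+\gamma)^{-1}t^{-\gamma/(1+\gamma)},
\]
and Theorem \ref{crit} applies.
\end{proof}

\section{Generic behaviour in an arbitrary sector}

We first construct finite configurations in which many peakons meet at a late time. We write $\asymp$ for two-sided bounds with constants independent of $\epsilon$.

\begin{lemma}\label{meet}
Let $M\ge1$ and $\theta_0=1$. If $M\ge2$, choose
\[
1+\frac1M<\theta_1<\dots<\theta_{M-1}<1+\frac1{M-1}.
\]
Consider a finite configuration with fixed initial positions, consisting from left to right of:
\begin{itemize}
\item $M$ peakons of fixed positive heights, labelled $1,\dots,M$;
\item $M-1$ peakons of heights $\epsilon^{\theta_{M-1}},\dots,\epsilon^{\theta_1}$;
\item one peakon of fixed positive height;
\item one peakon of height $\epsilon^{\theta_0}$;
\item any number of further peakons of fixed positive heights.
\end{itemize}
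Then at time $t=1/\epsilon$, as $\epsilon\to0$,
\[
q_M-q_1\to0,\qquad q_1=(2M+2)\log t+O(1).
\]
\end{lemma}

\begin{proof}
The matrix $(e^{-|q_j^0-q_k^0|/2})$ is fixed and positive definite. So the ordered eigenvalues of $L$ are comparable to the ordered heights. There are thus eigenvalues $\mu_i\asymp\epsilon^{\theta_i}$ for $0\le i<M$, and all the others are $\asymp1$. Let $W_i$ be the weight of $\mu_i$ in \eqref{chr}. We claim that
\begin{equation}\label{weights}
W_0\asymp\epsilon^{2M+2},\qquad W_i\asymp\epsilon^{2M\theta_i}\quad(1\le i<M).
\end{equation}

Let $g$ be the solution of \eqref{SL} with $\lambda=\mu_i$ and $\|g\|=1$, so that $W_i=g(q_1)^2$. Let $x_i$ be the position of the peakon of height $\epsilon^{\theta_i}$. The function $g$ lies in a fixed finite-dimensional space. So both $g$ and the jumps $-h_lg(q_l)/\mu_i$ of $g'$ are bounded. In the identity $1=\sum_lh_lg(q_l)^2/\mu_i$, the terms with $h_l/\mu_i\to0$ and those with $h_l/\mu_i\to\infty$ therefore tend to zero. Hence $|g(x_i)|\asymp1$.

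Now follow $g$ from the left, where $g'=g/2$, up to $x_i$. Suppose that $g'/g\asymp1$ just to the left of $q_l$. If $h_l$ is fixed, the jump of $g'$ dominates, and at the next peakon $|g|\asymp|g(q_l)|/\mu_i$. If $h_l=o(\mu_i)$, the jump is negligible, and at the next peakon $|g|\asymp|g(q_l)|$. In both cases $g'/g\asymp1$ again just to the left of the next peakon. Only these two cases occur to the left of $x_i$. The first occurs $M+1$ times if $i=0$, and $M$ times otherwise. This proves \eqref{weights}.

At $t=1/\epsilon$ we have $e^{-t\mu_i}\asymp1$, while $e^{-t\lambda}\le e^{-c/\epsilon}$ for the other eigenvalues. Also $W_i=o(W_0)$ for $i\ge1$. So \eqref{chr} gives
\[
e^{q_1^0-q_1(t)}\sim W_0e^{-t\mu_0}\asymp\epsilon^{2M+2}.
\]
It remains to treat $q_M$ for $M\ge2$. Let $P(z)=1+zQ(z)$ be the minimizer in \eqref{chr} for $n=M$, and put $z_i=1/\mu_i$. Comparison with the polynomial $1$ shows that $|P(z_i)|\le C(W_0/W_i)^{1/2}$. Thus
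\[
|z_0Q(z_i)|\le C\epsilon^{M-(M-1)\theta_i}\to0,\qquad 1\le i<M.
\]
Since $\deg Q\le M-2$, it is determined by these values. The Lagrange basis polynomials for the nodes $z_1,\dots,z_{M-1}$ are bounded at $z_0$, because $z_0\ll z_1\ll\dots\ll z_{M-1}$. Hence $P(z_0)\to1$, and
\[
e^{q_1^0-q_M(t)}\ge W_0e^{-t\mu_0}P(z_0)^2\sim e^{q_1^0-q_1(t)}.\qedhere
\]
\end{proof}

Fix any distinct positions $q_j^0$ and any weights $\omega_j\ge1$. Let $\mathcal P$ be the set of positive sequences $p$ with $\sum\omega_jp_j<\infty$, with the metric of this weighted $\ell^1$ space. All its elements satisfy \eqref{hyp}. For bounded increasing positions and $\omega_j=j^2$, we obtain data in $\mathcal S_-$.

\begin{theorem}\label{generic}
Let $\psi$ be a positive function with $\psi(t)\to\infty$. There is a dense $G_\delta$ set of $p^0\in\mathcal P$ such that, for every $j$ of infinite rank and every other $k$ of infinite rank,
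\begin{gather*}
\liminf_{t\to\infty}\frac{q_j}{\psi(t)\log t}=0,\qquad \limsup_{t\to\infty}\frac{\psi(t)\,q_j}t=\infty,\\
\liminf_{t\to\infty}|q_j-q_k|=0,\qquad \limsup_{t\to\infty}\frac{\psi(t)\,|q_j-q_k|}t=\infty.
\end{gather*}
\end{theorem}

\begin{proof}
The cone $\overline{\mathcal P}$ of nonnegative sequences is complete, and $\mathcal P$ is a dense $G_\delta$ in it. With the signs frozen, \eqref{ode} is Lipschitz on bounded sets in the variables $(q-q^0,p)\in\ell^\infty\oplus\ell^1$. It preserves the order, the signs of the momenta and $\sum p_j$. So solutions are global for $p^0\in\overline{\mathcal P}$, and each $q_j(t)$ depends continuously on $p^0$. Peakons of zero momentum do not affect the others.

Fix $j\preceq k$ of infinite rank and an integer $n\ge1$. Let $O_1$ be the set of $p^0\in\overline{\mathcal P}$ for which, at some time $t>n$,
\[
q_k-q_j<1/n\qquad\text{and}\qquad q_k<\psi(t)(\log t)/n.
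\]
Let $O_2$ be the set for which, at some time $t>n$, we have $q_j>nt/\psi(t)$ and, if $j\ne k$, also $q_k-q_j>nt/\psi(t)$. Both sets are open. By Baire's theorem, it suffices to show that they are dense.

The finitely supported $p$ with $p_j,p_k>0$ are dense in $\overline{\mathcal P}$. They belong to $O_2$, since finitely many peakons have distinct positive limiting velocities \cite{BSS}. Given such a $p$, its support divides $(q_k^0,\infty)$ into finitely many intervals. One of them contains infinitely many of the positions $q_l^0$, because $r(k)=\infty$. Let $M$ be the number of peakons of $p$ to the left of this interval. They include $j$ and $k$. Choose $M+1$ positions in the interval and give them heights as in Lemma \ref{meet}, taking the one new fixed height as small as we like. For small $\epsilon$, the resulting sequence is close to $p$ and belongs to $O_1$.
\end{proof}

Theorems \ref{main} and \ref{generic} identify the sectors in which separation is automatic.

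\begin{corollary}
Fix distinct initial positions. All pairs of peakons separate for every choice of momenta satisfying \eqref{hyp} if and only if at most one peakon has infinite rank. Equivalently, the positions form a decreasing sequence, with at most one further point to the left of all its terms.
\end{corollary}

\begin{remark}
For blocks of infinite rank other than an infinite leftmost one, Theorems \ref{obst} and \ref{allornone} give a necessary condition for separation and reduce the question to a single pair. We do not know a criterion for such blocks as explicit as Theorem \ref{crit}(iii).
\end{remark}

\end{document}
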